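\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}

\begin{document}
\title[Riesz bases in harmonic Fock and Bergman spaces]{Riesz bases of reproducing kernels in harmonic Fock and Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among Fock spaces with regular radial weights, only the small ones, with weights of size at most $(\log|z|)^2$, have Riesz bases of normalized reproducing kernels. The Bergman space has none. We show that these obstructions disappear when only real parts are sampled. Harmonic Fock spaces have such bases under a mild convexity condition on the moments, which involves no smoothness and holds for the Gaussian weight. The classical harmonic Bergman space of the disc also has one, as do its versions with weight $(1-|z|^2)^\alpha$, $\alpha\ge0$. Some condition is needed, since there is no such basis when the moments vary slowly. If each kernel may be multiplied by a unimodular constant, then every radial Fock or Bergman space has a Riesz basis of reproducing kernels over the real field.
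\end{abstract}
\maketitle

\section{Introduction and statement of main results}

A Riesz basis of normalized reproducing kernels provides a sampling formula which is stable and has no redundancy. In weighted spaces of holomorphic functions such bases are rare. The density theorems of Seip and Wallst\'en \cite{S1,S2,SW} exclude them from the classical Fock and Bergman spaces. Marco, Massaneda and Ortega-Cerd\`a \cite{MMO} excluded them for weights with doubling Laplacian, and Borichev, Dhuez and Kellay \cite{BDK} for large radial weights. Borichev and Lyubarskii \cite{BL} found that for regular radial weights $\mathrm e^{-2\varphi}$ the borderline is $\varphi(r)=(\log^+r)^2$; see also \cite{BBB,IY}. The bases of the borderline space were described by Baranov, Dumont, Hartmann and Kellay \cite{BDHK}, and those of the smaller spaces by Kellay and Omari \cite{KO1}. Recent extensions are in \cite{KO2,Mi}.

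We ask whether stable sampling without redundancy is possible beyond this borderline if we record only the real part of the function at each point. This is the problem of existence of Riesz bases of reproducing kernels in the corresponding space of harmonic functions. For harmonic Bergman spaces, sufficiently dense nets are known to be sampling and sufficiently separated sequences to be interpolating, see \cite{CR,CY}. To our knowledge, no sequence with both properties was known. We construct such sequences in Fock and in Bergman spaces.

\subsection{Riesz bases in harmonic Fock spaces}
Let $0<R\le\infty$. Let $\mu$ be a rotation invariant positive measure on $\{|z|<R\}$ which is not compactly supported there and has finite moments
\[
m_n=\int|z|^{2n}\,\mathrm d\mu(z),\qquad n\ge0 .
\]
We write $\cF_\mu$ and $\cH_\mu$ for the spaces of holomorphic and of harmonic functions in $L^2(\mu)$. The norm is given by
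\[
\Big\|\sum_{n\in\Z}a_nr^{|n|}\mathrm e^{in\theta}\Big\|^2=\sum_{n\in\Z}|a_n|^2m_{|n|}.
\]
Fock type spaces correspond to $R=\infty$ and $\mathrm d\mu=\mathrm e^{-2\varphi(|z|)}\mathrm dA$, where $\mathrm dA$ is area measure. Let $k_\lambda$ and $K_\lambda$ be the reproducing kernels of $\cF_\mu$ and $\cH_\mu$. The system $\{K_\lambda/\|K_\lambda\|\}_{\lambda\in\Lambda}$ is a {\it Riesz basis} of $\cH_\mu$ exactly when
\[
u\longmapsto\big(u(\lambda)/\|K_\lambda\|\big)_{\lambda\in\Lambda}
\]
is an isomorphism of $\cH_\mu$ onto $\ell^2(\Lambda)$. One then calls $\Lambda$ a {\it complete interpolating sequence}.

\begin{thm}\label{thmFock}
Suppose that for some integer $K\ge2$
\begin{equation}\label{convex}
\lim_{n\to\infty}\frac{m_n\,m_{(2K-1)n}}{m_{Kn}^2}=\infty .
\end{equation}
Then $\cH_\mu$ has a Riesz basis of normalized reproducing kernels.
\end{thm}

If the values may be rotated before their real parts are taken, no hypothesis is needed.

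\begin{thm}\label{thmReal}
For every $\mu$ as above there are a sequence $\Lambda$ and unimodular numbers $\epsilon_\lambda$ such that
\[
f\longmapsto\big(\Re(\epsilon_\lambda f(\lambda))/\|k_\lambda\|\big)_{\lambda\in\Lambda}
\]
is a real linear isomorphism of $\cF_\mu$ onto $\ell^2(\Lambda;\R)$. Equivalently, $\{\overline{\epsilon_\lambda}k_\lambda/\|k_\lambda\|\}$ is a Riesz basis of $\cF_\mu$ over $\R$.
\end{thm}

\subsection{Riesz bases in harmonic Bergman spaces}
Let now $R=1$. For $\alpha>-1$ we write $\cH_\alpha$ for the space $\cH_\mu$ with $\mathrm d\mu=(1-|z|^2)^\alpha\mathrm dA$. Here $m_n\asymp(1+n)^{-1-\alpha}$, so \eqref{convex} fails and a different construction is required.

\begin{thm}\label{thmBerg}
There is $\alpha_0\in(-1,0)$ such that $\cH_\alpha$ has a Riesz basis of normalized reproducing kernels for every $\alpha>\alpha_0$. In particular, the space of square integrable harmonic functions in the disc has a complete interpolating sequence.
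\end{thm}

For weights close to the Hardy space the answer is the opposite one.

\begin{thm}\label{thmNo}
If $R=1$ and $m_{2n}/m_n\to1$, then $\cH_\mu$ has no Riesz basis of normalized reproducing kernels.
\end{thm}

\subsection{Remarks}
We comment on the hypotheses and on the origin of the methods.\\

{\bf 1.} The quotient in \eqref{convex} is always at least $1$, by the Cauchy--Schwarz inequality. Stirling's formula gives \eqref{convex} with $K=2$ for $\varphi(r)=r^a$, $a>0$. It also holds for $\varphi(r)=(\log^+r)^{1+\beta}$ with any $\beta>0$, since $\log m_n\sim cn^{1+1/\beta}$. Thus the borderline $\beta=1$ of \cite{BL} plays no role for harmonic functions. In the disc, \eqref{convex} holds for the weights $\exp(-(1-|z|)^{-a})$, $a>0$, where $\log m_n\sim-cn^{a/(1+a)}$. Theorem \ref{thmNo} applies to the weight $(1-|z|)^{-1}\log^{-2}(\mathrm e/(1-|z|))$.\\

{\bf 2.} For the Gaussian weight, Theorem \ref{thmReal} is essentially known. It is the offset QAM form \cite{Bo} of the Wilson bases of Daubechies, Jaffard and Journ\'e \cite{DJJ}. Our proof uses the cancellation between adjacent windows found in these bases and in the local trigonometric bases of Coifman and Meyer \cite{CM}. We observe that a polygonal approximation of $\log m_n$ produces suitable windows for any radial weight. Related block decompositions of radial weights appear in Lusky's work \cite{Lu}.\\

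{\bf 3.} By duality, Theorem \ref{thmBerg} gives a Riesz basis of normalized Poisson kernels in the Sobolev space $H^s(\T)$, $s=(1+\alpha)/2$. The construction is modelled on hierarchical bases, see \cite{LO}. Interpolation on nested grids normally requires $s>1/2$, and this just misses the unweighted Bergman space. We reach it by placing two extra nodes near each point of the coarser grid. They replace the value at that point by a three point average whose norm is less than one.\\

{\bf 4.} The harmonic kernels are real, but this alone does not produce Riesz bases. Theorem \ref{thmNo} shows this, and so does the Paley--Wiener space of a disc, by recent results of Ortega-Cerd\`a \cite{OC} and Wan \cite{W}.\\

Section \ref{secLemmas} contains the polygonal approximation and the estimates for Poisson kernels. Theorems \ref{thmFock} and \ref{thmReal} are proved in Section \ref{secFock}, Theorem \ref{thmBerg} in Section \ref{secBerg}, and Theorem \ref{thmNo} in Section \ref{secNo}. The last section records two consequences and the cases left open.

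We use the following notation:
\begin{itemize}
\item $A\lesssim B$ stands for $A\le CB$, with $C$ independent of the relevant variables;
\item $A\asymp B$ stands for $A\lesssim B\lesssim A$.
\end{itemize}

\section{Key lemmas and preliminary results}\label{secLemmas}

We first note that it is enough to construct a basis up to finitely many elements.

\begin{lem}\label{complete}
Suppose that some multiples of the kernels $K_\lambda$, $\lambda\in\Lambda$, form a Riesz sequence whose closed span has finite codimension in $\cH_\mu$. Then $\Lambda$ becomes a complete interpolating sequence after adding finitely many points.
\end{lem}

\begin{proof}
The elements of a Riesz sequence have norms comparable to $1$, so we may normalize them. If the closed span is not the whole space, some kernel lies outside it. Adding this kernel preserves the Riesz property and lowers the codimension by one.
\end{proof}

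\subsection{Polygonal approximation of the moments}
Let $\psi$ be the function on $[0,\infty)$ which equals $\frac12\log m_n$ at each integer $n$ and is affine in between. It is convex and $\psi'$ increases to $\log R$. Moreover,
\begin{equation}\label{noasymptote}
\int_0^\infty(\log R-\psi'(x))\,\mathrm dx=\infty,
\end{equation}
because $m_nR^{-2n}\to0$ when $R<\infty$.

By a {\it polygon} we mean a continuous function $\chi$ which is affine on each interval $I_j=[c_j,c_{j+1}]$, where $0=c_0<c_1<\cdots$ are integers. We put $\ell_j=c_{j+1}-c_j$ and denote by $\tau_j$ the jump of $\chi'$ at $c_j$.

\begin{lem}\label{polygon}
For every $L\ge1$ there is a polygon $\chi$ such that $\chi-\psi$ is bounded and
\begin{equation}\label{kinks}
\tau_j\min(\ell_{j-1},\ell_j)\ge L,\qquad j\ge1 .
\end{equation}
If \eqref{convex} holds and $\delta>0$ is given, we can also have $\ell_j\le\delta c_j$ for all large $j$.
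\end{lem}

\begin{proof}
Let $\sigma_n\ge0$ be the jump of $\psi'$ at $n$, and put
\[
\Delta(a,b)=\psi(a)+\psi(b)-2\psi\Big(\frac{a+b}2\Big)=\sum_{a<n<b}\min(n-a,b-n)\,\sigma_n .
\]
The chord of $\psi$ over $[a,b]$ exceeds $\psi$ by at most $\Delta(a,b)$. For an integer $a$ we have $\Delta(a,a+1)=0$, and $\Delta(a,b)$ increases to $\infty$ with $b$ by \eqref{noasymptote}.

Let $c_{j+1}$ be the largest integer with $\Delta(c_j,c_{j+1})\le4L$, and let $\chi$ interpolate $\psi$ at the points $c_j$. Then
\[
\tau_j=\sum_{c_{j-1}<n\le c_j}\frac{n-c_{j-1}}{\ell_{j-1}}\,\sigma_n+\sum_{c_j<n<c_{j+1}}\frac{c_{j+1}-n}{\ell_j}\,\sigma_n ,
\]
and therefore
\[
\tau_j\ell_{j-1}\ge\Delta(c_{j-1},c_j+1)>4L,\qquad
2\tau_j\ell_j+\tau_{j+1}\ge\Delta(c_j,c_{j+1}+1)>4L .
\]
Call $c_j$ bad if $\tau_j\ell_j<L$. By the second inequality, two consecutive vertices cannot both be bad. Delete the bad vertices and interpolate $\psi$ at the others. This raises $\chi$ by at most $L$. It does not decrease the jump or the adjacent lengths at any remaining vertex. We obtain \eqref{kinks} with $0\le\chi-\psi\le5L$.

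Assume now \eqref{convex}. Fix an integer $p\ge4K/\delta$, put $Q=2p^2L$, and apply the first part with $L'=2Q+2pL$. Then $\Delta(c_j,c_{j+1})\le10L'$, while $\Delta(n,(2K-1)n)\to\infty$. Hence $\ell_j\le2Kc_j$ for large $j$.

Cut each $I_j$ with $\ell_j\ge p$ at integer points into $p$ intervals, with lengths between $\ell_j/(2p)$ and $2\ell_j/p$. At each new vertex $x$, lower the polygon by $Q(x-c_j)(c_{j+1}-x)/\ell_j^2\le Q$. The jump at a new vertex is at least $Q/(p\ell_j)$, so the product in \eqref{kinks} is at least $Q/(2p^2)=L$ there. At an old vertex the jump decreases by at most $2Q/\min(\ell_{j-1},\ell_j)$, so the product is at least $(L'-2Q)/(2p)=L$. Finally, the new intervals in $I_j$ have length at most $\max(p,2\ell_j/p)$, which is at most $\delta c_j$ for large $j$.
\end{proof}

\subsection{Sums of Poisson kernels}
Fix an integer $t\ge2$. In the rest of this section, implied constants depend only on $t$. Let $M$ be a large integer and $N$ a multiple of $M$. On the circle $\R/N\Z$ consider the fine grid $Y=\Z/N\Z$ and the coarse grid $X=M\Z/N\Z$. Functions on the grids carry the usual $\ell^2$ norm. For $g(x)=\sum\hat g(\xi)\mathrm e^{i\xi x}$, $\xi\in\frac{2\pi}N\Z$, define the fine and coarse Sobolev norms by
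\[
\|g\|_{\rm f}^2=N\sum_\xi|\hat g(\xi)|^2(1+|\xi|)^{2t},\qquad
\|g\|_{\rm c}^2=\frac NM\sum_\xi|\hat g(\xi)|^2(1+M|\xi|)^{2t}.
\]
Sobolev's inequality gives
\begin{equation}\label{sobolev}
\|g|_Y\|\lesssim\|g\|_{\rm f},\qquad
\sum_{x\in X}\ \sup_{|y-x|\le M}\big(|g(y)|^2+M^2|g'(y)|^2\big)\lesssim\|g\|_{\rm c}^2 .
\end{equation}
Fix a smooth function $\vartheta$ supported in $(-\frac12,\frac12)$ with $\vartheta(0)=1$. For $d\in\ell^2(X)$ put $Jd=\sum_xd_x\vartheta((\cdot-x)/M)$. Then $(Jd)|_X=d$ and $\|Jd\|_{\rm c}\lesssim\|d\|$.

The Poisson kernel of the {\it node} $x+iy$ is $p_y(\cdot-x)$, where
\[
p_y(x)=\frac1\pi\sum_{n\in\Z}\frac y{(x+nN)^2+y^2}=\frac1N\sum_\xi\mathrm e^{-y|\xi|}\mathrm e^{i\xi x}.
\]
Let $h\ge1$ and $\kappa=\mathrm e^{\pi h}$. For $c\in\ell^2(Y)$ put
\[
Pc=\sum_{k\in Y}c_k\,p_h(\cdot-k),\qquad \Omega c=(Pc)|_Y .
\]
The operator $\Omega$ is a convolution with symbol $\omega(\xi)=\sum_n\mathrm e^{-h|\xi+2\pi n|}$. For $|\xi|\le\pi$ we have
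\[
\mathrm e^{-h|\xi|}\le\omega(\xi)\le\sum_n\mathrm e^{-h|\xi+2\pi n|}(1+|\xi+2\pi n|)^t\lesssim\mathrm e^{-h|\xi|}.
\]
Consequently,
\begin{equation}\label{Omega}
\Omega\ge\kappa^{-1},\qquad\|\Omega\|\lesssim1,\qquad\|Pc\|_{\rm f}\lesssim\|\Omega c\| .
\end{equation}

\begin{lem}\label{cardinal}
Write $g=g_0+g_1$, where $g_0$ is the part of $g$ with frequencies $|\xi|\le1/h$. Define $\gamma$ by $\hat\gamma=\hat g_0/\omega$, and let $c=\gamma|_Y$. Then $\Omega c=g_0|_Y$, $\|\gamma\|_{\rm c}\lesssim\|g\|_{\rm c}$, and
\begin{gather*}
\|g_1\|_{\rm f}\lesssim h^tM^{\frac12-t}\|g\|_{\rm c},\qquad
\|g_0-Pc\|_{\rm f}\lesssim\kappa^{-2}M^{\frac12}\|g\|_{\rm c},\\
\|(\omega(0)\gamma-g)|_X\|\lesssim hM^{-1}\|g\|_{\rm c}.
\end{gather*}
\end{lem}

\begin{proof}
The identity follows from the definitions, and the bound on $\gamma$ holds because $\omega\asymp1$ on $[-1/h,1/h]$. For $|\xi|>1/h$ we have $1+|\xi|\lesssim(h/M)(1+M|\xi|)$, which gives the bound on $g_1$.

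For $|\xi|\le1/h$, the coefficient of $Pc$ at $\xi+2\pi n$ is $\hat g(\xi)\mathrm e^{-h|\xi+2\pi n|}/\omega(\xi)$. This is $\hat g(\xi)(1+O(\kappa^{-2}))$ if $n=0$, and $\hat g(\xi)O(\kappa^{-2|n|})$ otherwise. All other coefficients of $Pc$ vanish, and the bound on $g_0-Pc$ follows.

Finally, $\omega(0)\gamma-g$ is obtained from $g$ by a Fourier multiplier of size $O(h|\xi|)$. Since $h|\xi|\le(h/M)(1+M|\xi|)$, the last bound follows from Sobolev's inequality of order one at the coarse scale.
\end{proof}

\subsection{Two patterns of nodes}
A {\it pattern} of ratio $M$ is an $M$-periodic set of nodes, with finitely many in each period. Let $E$ be the span of their Poisson kernels on $\R/N\Z$. We say that the pattern has {\it gain} $G$ and {\it constants} $(\eta,\rho,D)$, where $D\ge1$, if the following holds for every multiple $N$ of $M$.
\begin{enumerate}
\item[(P1)] For $e\in E$, the norm $\|e\|_{\rm f}$ is comparable to the $\ell^2$ norm of the coefficients of $e$, with constants which may depend on the pattern but not on $N$.
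\item[(P2)] There is an operator $S:\ell^2(Y)\to\ell^2(X)$ with $\ker S=E|_Y$ and $\|S\|\le0.9\,G$.
\item[(P3)] For all $g$ we have $\|S(g|_Y)-g|_X\|\le\eta\|g\|_{\rm c}$.
\item[(P4)] For all $g$ and all $e\in E$ we have $\|g+e\|_{\rm f}\le\rho\,G^{-1}\|g\|_{\rm c}+D\|(g+e)|_Y\|$.
\end{enumerate}
The upper bound for $\|e\|_{\rm f}$ in (P1) is automatic, by the formula for $\hat p_y$.

The first pattern is a row of nodes from which one node per period has been removed.

\begin{lem}\label{patternA}
Let $1<s<t$. For large $M$ there is a pattern of ratio $M$ and gain $M^{s-1/2}$ such that $D\lesssim1$, and $\eta,\rho\to0$ as $M\to\infty$.
\end{lem}

\begin{proof}
Choose $a$ with $s/2<a<s-1/2$ and define $h$ by $\kappa=M^a$. Take the nodes $k+ih$, $k\in Y\setminus X$, and put $Sd=\omega(0)(\Omega^{-1}d)|_X$. Then (P1) and (P2) follow from \eqref{Omega}, since $\|S\|\lesssim\kappa=o(G)$.

In the notation of Lemma \ref{cardinal}, $S(g|_Y)=\omega(0)\gamma|_X+S(g_1|_Y)$. This gives (P3) with $\eta\lesssim h/M+\kappa h^tM^{1/2-t}\to0$. For $e\in E$ write $g+e=g_1+(g_0-Pc)+(Pc+e)$. By \eqref{Omega},
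\[
\|Pc+e\|_{\rm f}\lesssim\|(g_0+e)|_Y\|\lesssim\|(g+e)|_Y\|+\|g_1\|_{\rm f}.
\]
Hence (P4) holds with $D\lesssim1$ and $\rho\lesssim h^tM^{s-t}+\kappa^{-2}M^s\to0$.
\end{proof}

The second pattern has gain less than one. It is the key to the unweighted Bergman space.

\begin{lem}\label{patternB}
Let $t=2$. For large $M$ there is a pattern of ratio $M$ and gain $0.95$ such that $\rho\to0$ and $\eta D\to0$ as $M\to\infty$.
\end{lem}

\begin{proof}
Put
\[
\kappa=M^{0.26},\qquad\nu=[M^{0.27}],\qquad\varepsilon=M^{-0.2},
\]
so that $h\asymp\log M$. Let $\Gamma=\{k\in Y:\dist(k,X)\le\nu\}$ and $\Gamma'=Y\setminus\Gamma$. The nodes are
\[
k+ih\quad(k\in\Gamma'),\qquad k+i\varepsilon\quad(2\le\dist(k,X)\le\nu),\qquad x\pm\tfrac14+\tfrac i4\quad(x\in X).
\]
We shall use the estimate
\begin{equation}\label{tails}
\Big\|\Big(\dist(x,k)^{-2}\,{\bf 1}_{\dist(x,k)>\nu}\Big)_{x\in X,\,k\in Y}\Big\|\lesssim\nu^{-3/2}.
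\end{equation}
To see it, cut $Y$ into cells of length $M$ around the points of $X$. The main block diagonal has norm $O(\nu^{-3/2})$, and the $n$th one has norm $O(M^{-3/2}n^{-2})$.\\

{\it Step 1. The nodes at height $h$.} By \eqref{Omega}, for $d\in\ell^2(Y)$ there is a unique $b\in\ell^2(\Gamma')$ with $\Omega b=d$ on $\Gamma'$. Since $\|\Omega b\|^2\lesssim\langle\Omega b,b\rangle=\langle d,b\rangle$, we have
\begin{equation}\label{high}
\|b\|\le\kappa\|d|_{\Gamma'}\|,\qquad\|Pb\|_{\rm f}\lesssim\|\Omega b\|\lesssim\kappa^{1/2}\|d|_{\Gamma'}\| .
\end{equation}
Thus $Qd=d-\Omega b$ defines a projection of $\ell^2(Y)$ onto $\ell^2(\Gamma)$, with kernel $\Omega\,\ell^2(\Gamma')$ and $\|Q\|\lesssim\kappa^{1/2}$.\\

{\it Step 2. The other nodes.} Index them by $\Gamma\setminus X$, putting $q_k=\pi\varepsilon p_\varepsilon(\cdot-k)$ if $\dist(k,X)\ge2$, and $q_{x\pm1}=p_{1/4}(\cdot-x\mp\frac14)$. Let $Ba=\sum a_kq_k$. The formula for $\hat p_y$ gives $\|Ba\|_{\rm f}\lesssim\varepsilon^{-3/2}\|a\|$.

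Define a matrix $A_0:\ell^2(\Gamma\setminus X)\to\ell^2(\Gamma)$ as follows. If $\dist(k,X)\ge2$, its $k$th column is the $k$th unit vector. Its column of index $x\pm1$ is the non-periodized Poisson kernel of the node $x\pm\frac14+\frac i4$, restricted to the integers of $[x-\nu,x+\nu]$. The values of $\pi\varepsilon p_\varepsilon$ on $Y$ differ from the unit vector at $0$ by $O(\varepsilon^2)$ in $\ell^1$. Together with \eqref{tails}, this gives
\begin{equation}\label{BA}
\|(Ba)|_Y-A_0a\|\lesssim(\varepsilon^2+\nu^{-3/2})\|a\| .
\end{equation}

At the points $x-1,x,x+1$, the columns of index $x+1$ and $x-1$ are proportional to $(5,65,13)$ and $(13,65,5)$. These two vectors are independent and orthogonal to
\[
v=(v_{-1},v_0,v_1)=\tfrac1{112}(65,-18,65),\qquad v_{-1}+v_0+v_1=1,\quad\|v\|<0.84 .
\]
Put $(S_0d)_x=\sum_{|l|\le1}v_ld_{x+l}$ for $x\in X$, and $\iota=\|v\|^{-2}S_0^*$. Then $\|S_0\|=\|v\|$, $S_0A_0=0$ and $S_0\iota=I$. The operator
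\[
[A_0,\iota]:\ell^2(\Gamma\setminus X)\oplus\ell^2(X)\to\ell^2(\Gamma)
\]
is bounded and block triangular. Its diagonal consists of copies of a fixed invertible $3\times3$ matrix and of the identity. So it has an inverse of norm $O(1)$, and the second component of this inverse is $S_0$.

Let $Aa=Q((Ba)|_Y)$. Since $QA_0=A_0$, \eqref{BA} gives $\|A-A_0\|\lesssim\kappa^{1/2}(\varepsilon^2+\nu^{-3/2})\to0$. Hence $[A,\iota]$ also has an inverse of norm $O(1)$. Its second component $S_1$ satisfies $\ker S_1=\operatorname{ran}A$ and $\|S_1-S_0\|\lesssim\|A-A_0\|$.

Put $S'=S_1Q$, so that $\ker S'=E|_Y$. We have $S'-S_0=(S_1-S_0)Q+S_0(Q-I)$. By \eqref{tails} and \eqref{high}, $\|S_0(Q-I)\|\lesssim\kappa h\nu^{-3/2}$. Therefore
\begin{equation}\label{close}
\nu^{1/2}\|S'-S_0\|\lesssim\kappa\varepsilon^2\nu^{1/2}+\kappa h/\nu\lesssim M^{-0.005}+hM^{-0.01}\longrightarrow0 .
\end{equation}

Let $e=Ba+Pb\in E$, with $b\in\ell^2(\Gamma')$. Then $Aa=Q(e|_Y)$, so $\|a\|\lesssim\kappa^{1/2}\|e|_Y\|$. By \eqref{BA} we get $\|(Ba)|_{\Gamma'}\|\lesssim\|e|_Y\|$. Applying \eqref{high} to $d=(e-Ba)|_Y$, we obtain $\|b\|\lesssim\kappa\|e|_Y\|$, which proves (P1), and also
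\begin{equation}\label{lebesgue}
\|e\|_{\rm f}\lesssim\kappa^{1/2}\varepsilon^{-3/2}\|e|_Y\|,\qquad e\in E .
\end{equation}

{\it Step 3. Proof of {\rm(P2)} and {\rm(P3)}.} Given $g$, use the notation of Lemma \ref{cardinal} and write $c=c'+c''$, where $c'=c{\bf 1}_\Gamma$. Let $\eta_0=\nu^{3/2}/M$. Compare $\gamma$ on $\Gamma$ with its value at the nearest point of $X$. By \eqref{sobolev} and Lemma \ref{cardinal},
\begin{equation}\label{gap}
\|c'\|+\|g_1\|_{\rm f}\lesssim\nu^{1/2}\|g|_X\|+\eta_0\|g\|_{\rm c}.
\end{equation}
We have $g|_Y=\Omega c'+\Omega c''+g_1|_Y$ and $S'\Omega c''=0$. In particular,
\begin{equation}\label{vanish}
\|S'(g|_Y)\|\lesssim\eta_0\|g\|_{\rm c}\qquad\text{if }g|_X=0 .
\end{equation}
For arbitrary $g$,
\[
S'(g|_Y)-g|_X=(S'-S_0)(\Omega c'+g_1|_Y)-S_0\Omega c''+\big(S_0(g|_Y)-g|_X\big).
\]
The first term is $o(\|g\|_{\rm c})$ by \eqref{close} and \eqref{gap}. For the second, sum $p_h(x+l-k)$, $|l|\le1$, over the points $k\in\Gamma'$ of the $n$th cell from $x$. The sum is $O(h\nu^{-1}(1+n^2)^{-1})$, so \eqref{sobolev} applied to $\gamma$ shows that the second term is $O(h\nu^{-1}\|g\|_{\rm c})$. The third term is $O(M^{-1}\|g\|_{\rm c})$, since $\sum v_l=1$.

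Thus the operator $Ud=S'((Jd)|_Y)$ on $\ell^2(X)$ satisfies $\|U-I\|\to0$. Define $S=U^{-1}S'$. For large $M$ we have $\|S\|\le0.85<0.9\cdot0.95$, which proves (P2). Moreover $S((Jd)|_Y)=d$. Applying \eqref{vanish} to $g-J(g|_X)$, we get (P3) with $\eta\lesssim\eta_0$.\\

{\it Step 4. Proof of {\rm(P4)}.} For $e\in E$ write
\[
g+e=g_1+(g_0-Pc)+Pc'+(Pc''+e).
\]
The last term belongs to $E$, and its restriction to $Y$ is $(g+e)|_Y-g_1|_Y-\Omega c'$. By (P2) and (P3), $\|g|_X\|\le\|(g+e)|_Y\|+\eta\|g\|_{\rm c}$. Put $D_0=\nu^{1/2}\kappa^{1/2}\varepsilon^{-3/2}$. Lemma \ref{cardinal}, \eqref{lebesgue} and \eqref{gap} now yield
\[
\|g+e\|_{\rm f}\lesssim\big(\kappa^{-2}M^{1/2}+D_0\eta_0\big)\|g\|_{\rm c}+D_0\|(g+e)|_Y\| .
\]
Since $\kappa^{-2}M^{1/2}=M^{-0.02}$ and $D_0\eta_0\le M^{0.54+0.13+0.3-1}=M^{-0.03}$, the proof is complete.
\end{proof}

\section{Proof of Theorems \ref{thmFock} and \ref{thmReal}}\label{secFock}

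Let $L\ge2$ be a large absolute constant, to be fixed below, and let $\chi$ be given by Lemma \ref{polygon}. Let $\chi_j$ be the affine function equal to $\chi$ on $I_j$, and denote its slope by $\log r_j$. The numbers $r_j$ increase strictly to $R$. Define the windows
\[
w_j(n)=\mathrm e^{\chi_j(n)-\chi(n)},\qquad n\ge0 .
\]
For $f=\sum a_nz^n\in\cF_\mu$ put $x_n=a_n\mathrm e^{\chi(n)}$. Then $\|x\|_{\ell^2}\asymp\|f\|$ and
\begin{equation}\label{values}
\sum_{n\ge0}w_j(n)x_n\mathrm e^{in\theta}=\mathrm e^{\chi_j(0)}f(r_j\mathrm e^{i\theta}).
\end{equation}

We have $w_j=1$ on $I_j$. By convexity, $w_j(n)\le\mathrm e^{-\tau_j(c_j-n)}$ to the left of $I_j$ and $w_j(n)\le\mathrm e^{-\tau_{j+1}(n-c_{j+1})}$ to the right, with equality on the two adjacent intervals. If $n\in I_p$ and $j<p$, then $\chi(n)-\chi_j(n)=\sum_{j<q\le p}\tau_q(n-c_q)$, and a similar formula holds for $j>p$. Hence \eqref{kinks} gives
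\begin{equation}\label{windows}
w_j(n)\le\mathrm e^{-L\,\dist(n,I_j)/\ell_j},\qquad w_j(n)\le\mathrm e^{-L(|j-p|-1)}\quad(n\in I_p).
\end{equation}

Let $\theta_{j,k}=\pi k/\ell_j$ for $0\le k<2\ell_j$. For any functions $y_j$ with $|y_j|\le w_j^{1/2}$ we have
\begin{equation}\label{bessel}
\sum_j\frac1{2\ell_j}\sum_k\Big|\sum_ny_j(n)x_n\mathrm e^{in\theta_{j,k}}\Big|^2\lesssim\|x\|^2,
\end{equation}
with an absolute constant. Indeed, the $j$th term is the sum, over the residue classes modulo $2\ell_j$, of $|\sum y_j(n)x_n|^2$, where $n$ runs over the class. By the first bound in \eqref{windows}, the sum of $w_j^{1/2}$ over a class is bounded. By the Cauchy--Schwarz inequality, the $j$th term is then at most a constant times $\sum_nw_j(n)^{1/2}|x_n|^2$. The second bound in \eqref{windows} allows us to sum over $j$.

\begin{proof}[Proof of Theorem \ref{thmReal}]
On the real Hilbert space $\mathcal X=\{x\in\ell^2:x_0\in\R\}$ define
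\begin{equation}\label{T}
(Tx)_{j,k}=\frac1{\sqrt{2\ell_j}}\,\Re\Big(i^j\sum_nw_j(n)x_n\mathrm e^{i(n-c_j)\theta_{j,k}}\Big).
\end{equation}
This operator is bounded by \eqref{bessel}. We show that it is an isomorphism onto the real space $\ell^2$.

Put $d_j=\frac12\min(\ell_{j-1},\ell_j)$ for $j\ge1$, and $d_0=\frac12$. Let $\widetilde w_j$ be equal to $w_j$ on $(c_j-d_j,c_{j+1}+d_{j+1})$ and to zero elsewhere. Let $\widetilde T$ be given by \eqref{T} with $\widetilde w_j$ in place of $w_j$. Outside that interval $w_j\le\mathrm e^{-L/2}$, so \eqref{bessel} gives $\|T-\widetilde T\|\lesssim\mathrm e^{-L/4}$. Fix $L$ so that $\|T-\widetilde T\|\le1/5$.

Let $n,n'$ lie in the support of $\widetilde w_j$. They are congruent modulo $2\ell_j$ only if $n=n'$. Also, $n+n'\equiv2c_j$ modulo $2\ell_j$ only if $n+n'$ equals $2c_j$ or $2c_{j+1}$. Using $2(\Re\zeta)^2=|\zeta|^2+\Re\zeta^2$, we get
\[
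2\sum_k(\widetilde Tx)_{j,k}^2=\sum_n\widetilde w_j(n)^2|x_n|^2+(-1)^j\Re(B_j+B_{j+1}),
\]
where
\[
B_0=x_0^2,\qquad B_j=\sum_{|l|<d_j}\mathrm e^{-\tau_j|l|}x_{c_j+l}\,x_{c_j-l}\quad(j\ge1).
\]
When we sum over $j<p$, the terms containing the $B_j$ telescope to $\Re(B_0+(-1)^{p-1}B_p)$.

Let $\mathcal X_p$ consist of the $x\in\mathcal X$ which are supported in $[0,c_p]$ and satisfy $i^{p-1}x_{c_p}\in\R$. For such $x$, both $B_0$ and $(-1)^{p-1}B_p=(i^{p-1}x_{c_p})^2$ are nonnegative. Therefore
\[
\Big(\sum_{j<p}\sum_k(Tx)_{j,k}^2\Big)^{1/2}\ge\Big(\frac1{\sqrt2}-\frac15\Big)\|x\|\ge\frac12\|x\|,\qquad x\in\mathcal X_p .
\]
The union of the spaces $\mathcal X_p$ is dense, so $\|Tx\|\ge\frac12\|x\|$ on $\mathcal X$.

The real dimension of $\mathcal X_p$ is $2c_p$, which is also the number of pairs $(j,k)$ with $j<p$. Thus for every real $y\in\ell^2$ there is $x^{(p)}\in\mathcal X_p$ such that $\|x^{(p)}\|\le2\|y\|$ and $(Tx^{(p)})_{j,k}=y_{j,k}$ for $j<p$. Any weak limit point $x$ of these vectors satisfies $Tx=y$.

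By \eqref{values}, $(Tx)_{j,k}$ is a positive multiple of $\Re(\epsilon_\lambda f(\lambda))$, where
\[
\lambda=r_j\mathrm e^{i\theta_{j,k}},\qquad\epsilon_\lambda=i^j\mathrm e^{-ic_j\theta_{j,k}} .
\]
To account for the imaginary part of $f(0)$, add the point $\lambda=0$ with $\epsilon_0=i$. Then positive multiples of the vectors $\overline{\epsilon_\lambda}k_\lambda$ form a Riesz basis of $\cF_\mu$ over $\R$, and so do the normalized vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFock}]
Let $\delta$ be a small absolute constant. By Lemma \ref{polygon} we may assume that $\ell_j\le\delta c_j$ for $j\ge j_0$. For these $j$ choose $\theta'_{j,k}$ such that
\[
|\theta'_{j,k}-\theta_{j,k}|\le\frac\pi{2c_j}\le\frac{2\delta}{\ell_j},\qquad i^j\mathrm e^{-ic_j\theta'_{j,k}}=\pm1 .
\]
For $j<j_0$ put $\theta'_{j,k}=\theta_{j,k}$. Let $T'$ be given by \eqref{T} with these new angles. Following the classical argument of Duffin and Eachus \cite{DE}, we expand
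\[
\mathrm e^{i(n-c_j)(\theta'_{j,k}-\theta_{j,k})}-1=\sum_{q\ge1}\big(i\ell_j(\theta'_{j,k}-\theta_{j,k})\big)^q\,\frac1{q!}\Big(\frac{n-c_j}{\ell_j}\Big)^q .
\]
By \eqref{windows} and since $L\ge2$,
\[
\frac1{q!}\Big|\frac{n-c_j}{\ell_j}\Big|^qw_j(n)\le\mathrm e^{|n-c_j|/\ell_j}w_j(n)\le\mathrm e\,w_j(n)^{1/2}.
\]
Hence \eqref{bessel} gives $\|T'-T\|\lesssim\sum_{q\ge1}(2\delta)^q$. As $\|T^{-1}\|\le2$, the operator $T'$ is an isomorphism when $\delta$ is small.

The map $x\mapsto u=\Re f$ is an isomorphism of $\mathcal X$ onto the space of real functions in $\cH_\mu$. For $j\ge j_0$, the number $(T'x)_{j,k}$ is a nonzero real multiple of $u(r_j\mathrm e^{i\theta'_{j,k}})$. So multiples of the kernels $K_\lambda$ at these points form a Riesz sequence of finite codimension in this real space. The kernels are real, so the same is true in its complexification $\cH_\mu$. It remains to apply Lemma \ref{complete}.
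\end{proof}

\section{Proof of Theorem \ref{thmBerg}}\label{secBerg}

Put $s=(1+\alpha)/2$. The pairing of $L^2(\T)$ identifies the dual of $\cH_\alpha$ with the Sobolev space $H^s=H^s(\T)$. Under this identification, evaluation at $\lambda$ becomes the Poisson kernel of $\lambda$. By Lemma \ref{complete}, it suffices to find multiples of Poisson kernels which form a Riesz sequence of finite codimension in $H^s$. We do so by placing patterns at successive scales.

\begin{lem}\label{stack}
For every integer $t\ge2$ there is $c_t>0$ with the following property. Let $0<s<t$. Consider a sequence of patterns, chosen from a finite list, with ratios $M_j\ge2$, gains $G_j$, and common constants $(\eta,\rho,D)$ satisfying $\rho\le c_t$ and $\eta D\le c_t$. Put $N_j=M_0\cdots M_{j-1}$ and $W_j=G_0\cdots G_{j-1}$, and suppose that
\[
W_j\asymp N_j^{s-1/2}.
\]
Let $\Lambda$ consist of the points $\exp(2\pi i\zeta/N_{j+1})$, where $j\ge0$ and $\zeta$ is a node of the $j$th pattern. Then suitable multiples of the Poisson kernels of the points of $\Lambda$ form a Riesz sequence of codimension at most one in $H^s$.
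\end{lem}

\begin{proof}
Let $X_j\subset\T$ be the set of $N_j$th roots of unity. For a function $g$ on $\T$ and a function $d$ on $X_j$ put
\[
\|g\|_j^2=W_j^2N_j\sum_{n\in\Z}|\hat g(n)|^2\Big(1+\frac{2\pi|n|}{N_j}\Big)^{2t},\qquad|d|_j=W_j\|d\|_{\ell^2}.
\]
Identify $\T$ with $\R/N_{j+1}\Z$, and write $E_j$, $S_j$, $J_j$ for the objects $E$, $S$, $J$ of the $j$th pattern. Then $\ker S_j=E_j|_{X_{j+1}}$ and, for $e\in E_j$,
\begin{gather}
|S_jd|_j\le0.9\,|d|_{j+1},\qquad\big|S_j(g|_{X_{j+1}})-g|_{X_j}\big|_j\le\eta\|g\|_j,\label{up}\\
\|g+e\|_{j+1}\le\rho\|g\|_j+D\big|(g+e)|_{X_{j+1}}\big|_{j+1}.\label{down}
\end{gather}
Also $\|J_jd\|_j\le C_t|d|_j$, where $C_t\ge1$ depends only on $t$. In the rest of the proof, implied constants may depend on $s$ and on the sequence of patterns. We have
\begin{equation}\label{normj}
\|g\|_j\asymp N_j^s\|g\|_{L^2}+N_j^{s-t}\|g^{(t)}\|_{L^2}.
\end{equation}
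Since $0<s<t$, the sum $\sum_j(1+|n|)^{2s}N_j^{-2s}(1+|n|/N_j)^{-2t}$ is bounded in $n$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{synthesis}
\Big\|\sum_jg_j\Big\|_{H^s}^2\lesssim\sum_j\|g_j\|_j^2 .
\end{equation}

Let $\mathcal E$ be the space of sequences $e_j\in E_j$ with $\sum\|e_j\|_j^2<\infty$. By \eqref{synthesis}, the operator $\Sigma:(e_j)\mapsto\sum e_j$ is bounded from $\mathcal E$ to $H^s$. We show that it is injective and that its range has codimension at most one. The range is then closed, and the lemma follows from (P1).\\

{\it Injectivity.} Suppose that $\sum e_j=0$, and put $g_j=\sum_{i<j}e_i=-\sum_{i\ge j}e_i$. Use the second expression for the first term in \eqref{normj}, and the first expression for the second term. We get
\[
\|g_j\|_j\lesssim\sum_{i\ge j}\Big(\frac{N_j}{N_i}\Big)^s\|e_i\|_i+\sum_{i<j}\Big(\frac{N_i}{N_j}\Big)^{t-s}\|e_i\|_i .
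\]
Hence the sequences $b_j=\|g_j\|_j$ and $a_j=\big|g_j|_{X_j}\big|_j$ belong to $\ell^2$. Since $g_{j+1}=g_j+e_j$, inequalities \eqref{up} and \eqref{down} give
\[
a_j\le0.9\,a_{j+1}+\eta b_j,\qquad b_{j+1}\le\rho b_j+Da_{j+1},\qquad b_0=0 .
\]
Thus $\|a\|\le10\eta\|b\|$ and, if $\rho\le1/2$, $\|b\|\le2D\|a\|$. If $c_t<1/20$, this forces $b=0$, so every $e_j$ vanishes.\\

{\it The range.} Let $Z_j$ be the space of functions with $\|g\|_j<\infty$ which vanish on $X_j$. By \eqref{up}, the operator $d'\mapsto S_j((J_jd')|_{X_{j+1}})$ differs from the identity by at most $C_t\eta$ in norm. So, if $c_t$ is small, for every $d$ on $X_{j+1}$ there are $d'$ on $X_j$ and $e\in E_j$ such that
\[
(J_jd'+e)|_{X_{j+1}}=d,\qquad|d'|_j\le1.05\,|S_jd|_j .
\]
Apply this first to the restriction of a function $z\in Z_j$, and then to an arbitrary $d$. Using \eqref{up} and \eqref{down}, we obtain two decompositions, each with $e\in E_j$ and $z'\in Z_{j+1}$:
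\begin{align}
z&=e+z'+J_jd',&\|z'\|_{j+1}&\le2\rho\|z\|_j,&|d'|_j&\le2\eta\|z\|_j,\label{rule1}\\
J_{j+1}d&=e+z'+J_jd',&\|z'\|_{j+1}&\le3C_tD|d|_{j+1},&|d'|_j&\le0.95\,|d|_{j+1}.\label{rule2}
\end{align}
By the triangle inequality, $\|e\|_j\lesssim\|z\|_j$ in \eqref{rule1} and $\|e\|_j\lesssim|d|_{j+1}$ in \eqref{rule2}.

Consider sums $\sum_j(z_j+J_jd_j)$ with $z_j\in Z_j$. Put $\Theta=100\,C_tD$, and define the size of such a sum to be
\[
\Big(\sum_j\|z_j\|_j^2\Big)^{1/2}+\Theta\Big(\sum_j|d_j|_j^2\Big)^{1/2}.
\]
Every $f\in H^s$ is a sum of finite size. Indeed, split $f$ into the blocks $f_j$ with frequencies $N_{j-1}<|n|\le N_j$, where $f_0$ has frequencies $|n|\le1$, and take $d_j=f_j|_{X_j}$ and $z_j=f_j-J_jd_j$.

Now apply \eqref{rule1} to every $z_j$ and \eqref{rule2} to every $d_j$ with $j\ge1$. The sum becomes $\Sigma{\bf e}+J_0d_0$ plus a new sum of the same kind, where $\|{\bf e}\|_{\mathcal E}+|d_0|_0$ is at most a constant times the old size. The new size is at most
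\[
\max(2\rho+2\eta\Theta,\ 0.03+0.95)
\]
times the old one, and this factor equals $0.98$ if $c_t$ is small. We iterate. By \eqref{synthesis} the remainders tend to zero in $H^s$, so $f\in\Sigma\mathcal E+J_0\ell^2(X_0)$. Since $X_0$ is a single point, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBerg}]
If $s>1$, take an integer $t>s$ and use at every scale the pattern of Lemma \ref{patternA}, with $M$ large. Lemma \ref{stack} applies, with $W_j=N_j^{s-1/2}$.

For the remaining range take $t=2$. Choose a pattern from Lemma \ref{patternB}, with a large ratio $M'$. Then choose a pattern from Lemma \ref{patternA} for the exponent $3/2$, with a ratio $M''$ which is large in terms of $M'$. Its gain is $M''$. For this second pattern $D$ is bounded by an absolute constant, while $\eta$ and $\rho$ are as small as we wish. Hence we can arrange that the two patterns have common constants with $\rho\le c_2$ and $\eta D\le c_2$.

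Define $\alpha_0\in(-1,0)$ by $(M')^{\alpha_0/2}=0.95$, and let $\alpha_0<\alpha\le1$. At step $j$ use the first pattern if $W_j>N_j^{\alpha/2}$, and the second one otherwise. The first choice divides $W_jN_j^{-\alpha/2}$ by a fixed number greater than one, and the second multiplies it by such a number. Thus $W_j\asymp N_j^{\alpha/2}=N_j^{s-1/2}$, and Lemma \ref{stack} applies again.
\end{proof}

\section{Proof of Theorem \ref{thmNo}}\label{secNo}

The sequence $m_n$ decreases. The hypothesis implies that $m_n\lesssim m_{2n}$ and that $m_i\lesssim(n/(1+i))^{1/2}m_n$ for $i\le n$, $n\ge1$. In particular,
\begin{equation}\label{slow}
\sum_{i\le n}m_i\lesssim nm_n,\qquad m_n\gtrsim n^{-1/2}.
\end{equation}

Suppose that $\Lambda$ is a complete interpolating sequence. For any function $V$ on the disc put $\|V\|_\Lambda^2=\sum_\lambda|V(\lambda)|^2/\|K_\lambda\|^2$, so that $\|V\|_\Lambda\asymp\|V\|$ on $\cH_\mu$. Fix $\lambda_0\in\Lambda$ and a nonzero function $u=\sum a_kr^{|k|}\mathrm e^{ik\theta}$ in $\cH_\mu$ which vanishes on $\Lambda\setminus\{\lambda_0\}$. We shall contradict the sampling inequality with one of the functions
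\[
u_n(z)=\sum_{k\in\Z}a_kr^{|k+n|}\mathrm e^{i(k+n)\theta},\qquad z=r\mathrm e^{i\theta}.
\]

Let $p\ge8$ be an even integer. Take $N$ so large that $m_{p^{2p}N}\ge m_N/2$, and put
\[
E=\sum_k|a_k|^2m_{\max(|k|,N)} .
\]
Then $E\gtrsim m_N$. Here and below the implied constants do not depend on $p$ or $N$. One of the $p$ numbers $A=p^{2i}N$, $0\le i<p$, satisfies
\begin{equation}\label{hole}
m_N\sum_{A<|k|\le B}|a_k|^2\le\frac{2E}p,\qquad\text{where }B=p^2A .
\end{equation}
Let $n\in[pA,2pA]$ be even. Considering $|k|\le n$ and $|k|>n$ separately, we see that
\[
\|u_n\|^2\ge\sum_k|a_k|^2m_{|k|+n}\gtrsim E .
\]
On the other hand,
\[
u_n-z^nu=\sum_{j\ge1}a_{-j}\mathrm e^{i(n-j)\theta}\big(r^{|n-j|}-r^{n+j}\big)=V_1+V_2+V_3,
\]
where $V_1$, $V_2$, $V_3$ collect the terms with $j\le A$, $A<j\le B$ and $j>B$.

$\bullet$ We have
\[
V_1=(1-r^2)z^{n/2}\sum_{0\le l<A}r^{2l}q_l(z),\qquad q_l(z)=\sum_{l<j\le A}a_{-j}z^{n/2-j}.
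\]
Since $n/2-j\ge N$, we get $\|q_l\|^2\le2E$. Also $(1-r^2)r^{n/2}\lesssim1/n$. Hence $\|V_1\|_\Lambda\lesssim(A/n)\sqrt E\le\sqrt E/p$.

$\bullet$ We have
\[
|V_3|=r^{B/2-n}(1-r^{2n})\Big|\sum_{j>B}a_{-j}\bar z^{\,j-B/2}\Big| .
\]
The factor in front is $O(n/B)$, because $n\le B/4$. The sum has norm $O(\sqrt E)$, because $m_{j-B/2}\lesssim m_j$. Hence $\|V_3\|_\Lambda\lesssim\sqrt E/p$.

$\bullet$ The function $V_2$ is the difference of a harmonic function and of $z^n$ times a harmonic function. So
\[
\|V_2\|_\Lambda^2\lesssim\sum_{A<j\le B}|a_{-j}|^2\big(m_{|n-j|}+m_j\big).
\]
By \eqref{slow} and monotonicity, the average of $m_{|n-j|}$ over the admissible $n$ is $O(m_N)$, uniformly in $j$. By \eqref{hole}, we can choose $n$ so that $\|V_2\|_\Lambda^2\lesssim E/p$.

Finally, $z^nu$ vanishes on $\Lambda\setminus\{\lambda_0\}$.Thus $\|z^nu\|_\Lambda\lesssim|\lambda_0|^N$, which is $o(\sqrt E)$ as $N\to\infty$ by \eqref{slow}. Altogether,
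\[
\sqrt E\lesssim\|u_n\|_\Lambda\lesssim\big(p^{-1/2}+o(1)\big)\sqrt E .
\]
Taking first $p$ and then $N$ large, we reach a contradiction. \qed

\section{Final remarks}

Theorem \ref{thmReal} is invariant under conformal maps, since the weighted composition operator sends normalized kernels to unimodular multiples of normalized kernels. Hence the Bergman space of every simply connected domain other than $\C$ has a Riesz basis over $\R$ made of such multiples.

The proofs of Theorems \ref{thmFock} and \ref{thmReal} use only the convexity of $\psi$ and \eqref{noasymptote}. They therefore apply to $m_n=(n!)^2$, which satisfies \eqref{convex}. The map $\sum a_nz^n\mapsto\sum n!\,a_nz^n$ is an isometry of the corresponding space onto the Hardy space $H^2$, and it sends $k_\lambda$ to $\mathrm e^{\bar\lambda z}$. So there is a sequence $\Lambda\subset\C$ such that every $g\in H^2$ with $g(0)\in\R$ has a unique expansion
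\[
g(z)=\sum_{\lambda\in\Lambda}c_\lambda\,\frac{\mathrm e^{\lambda z}}{\|\mathrm e^{\lambda z}\|_{H^2}},\qquad(c_\lambda)\in\ell^2(\Lambda;\R),
\]
and $\sum c_\lambda^2\asymp\|g\|_{H^2}^2$.

Our results do not characterize the measures $\mu$ for which $\cH_\mu$ has a Riesz basis of normalized reproducing kernels. In particular, we do not know what happens for $-1<\alpha\le\alpha_0$, a range which lies between Theorems \ref{thmBerg} and \ref{thmNo}. The harmonic Bergman space of the ball in $\R^n$, $n\ge3$, is not treated here either.

\begin{thebibliography}{99}

\bibitem{BBB} A. Baranov, Yu. Belov, A. Borichev, {\it Fock type spaces with Riesz bases of reproducing kernels and de Branges spaces}, Studia Math. 236 (2017), 127--142.

\bibitem{BDHK} A. Baranov, A. Dumont, A. Hartmann, K. Kellay, {\it Sampling, interpolation and Riesz bases in small Fock spaces}, J. Math. Pures Appl. 103 (2015), 1358--1389.

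\bibitem{Bo} H. B\"olcskei, {\it Orthogonal frequency division multiplexing based on offset QAM}, in: Advances in Gabor Analysis, Birkh\"auser, Boston, 2003, 321--352.

\bibitem{BDK} A. Borichev, R. Dhuez, K. Kellay, {\it Sampling and interpolation in large Bergman and Fock spaces}, J. Funct. Anal. 242 (2007), 563--606.

\bibitem{BL} A. Borichev, Yu. Lyubarskii, {\it Riesz bases of reproducing kernels in Fock-type spaces}, J. Inst. Math. Jussieu 9 (2010), 449--461.

\bibitem{CY} B. R. Choe, H. Yi, {\it Representations and interpolations of harmonic Bergman functions on half-spaces}, Nagoya Math. J. 151 (1998), 51--89.

\bibitem{CM} R. Coifman, Y. Meyer, {\it Remarques sur l'analyse de Fourier \`a fen\^etre}, C. R. Acad. Sci. Paris S\'er. I 312 (1991), 259--261.

\bibitem{CR} R. Coifman, R. Rochberg, {\it Representation theorems for holomorphic and harmonic functions in $L^p$}, Ast\'erisque 77 (1980), 11--66.

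\bibitem{DJJ} I. Daubechies, S. Jaffard, J.-L. Journ\'e, {\it A simple Wilson orthonormal basis with exponential decay}, SIAM J. Math. Anal. 22 (1991), 554--572.

\bibitem{DE} R. Duffin, J. Eachus, {\it Some notes on an expansion theorem of Paley and Wiener}, Bull. Amer. Math. Soc. 48 (1942), 850--855.

\bibitem{IY} K. Isaev, R. Yulmukhametov, {\it Unconditional bases in radial Hilbert spaces}, Izv. Math. 86 (2022), 150--168.

\bibitem{KO1} K. Kellay, Y. Omari, {\it Riesz bases of reproducing kernels in small Fock spaces}, arXiv:1911.11001.

\bibitem{KO2} K. Kellay, Y. Omari, {\it Complete interpolating sequences for Fock type spaces}, arXiv:2603.14679.

\bibitem{LO} R. Lorentz, P. Oswald, {\it Criteria for hierarchical bases in Sobolev spaces}, Appl. Comput. Harmon. Anal. 8 (2000), 32--85.

\bibitem{Lu} W. Lusky, {\it On the isomorphism classes of weighted spaces of harmonic and holomorphic functions}, Studia Math. 175 (2006), 19--45.

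\bibitem{MMO} N. Marco, X. Massaneda, J. Ortega-Cerd\`a, {\it Interpolating and sampling sequences for entire functions}, Geom. Funct. Anal. 13 (2003), 862--914.

\bibitem{Mi} M. Mironov, {\it A uniform approach to complete interpolating sequences for small Fock spaces with $p>0$}, arXiv:2511.18620.

\bibitem{OC} J. Ortega-Cerd\`a, {\it There are no Riesz bases of exponentials in balls and triangles}, arXiv:2609.18426.

\bibitem{S1} K. Seip, {\it Density theorems for sampling and interpolation in the Bargmann--Fock space I}, J. Reine Angew. Math. 429 (1992), 91--106.

\bibitem{S2} K. Seip, {\it Beurling type density theorems in the unit disk}, Invent. Math. 113 (1993), 21--39.

\bibitem{SW} K. Seip, R. Wallst\'en, {\it Density theorems for sampling and interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. 429 (1992), 107--113.

\bibitem{W} Z. Wan, {\it Sets with no Riesz bases of exponentials}, arXiv:2609.16674.

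\end{thebibliography}
\end{document}
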